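\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\let\phi\varphi
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\F{{\mathbb F}}
\def\comm{\mathrm{Comm}}
\def\isom{\mathrm{Isom}}
\def\PSL{\mathrm{PSL}}
\def\tr{\mathop{\mathrm{tr}}}
\def\hs{\mathrm{hs}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Commensurators of hyperbolic surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that the commensurator of a non-arithmetic hyperbolic surface bundle is controlled by the topology of the fibre, whatever the monodromy. We prove that a lattice in $\PSL(2,\C)$ has at most $n^{Cn}$ virtual fibre subgroups of Euler characteristic at least $-n$, where $C$ is an absolute constant. Nothing is assumed about volume or injectivity radius, and the bound is sharp apart from the value of $C$.

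As a result, every orbifold covering whose total space is a bundle with a given fibre is cyclic up to bounded degree. Non-arithmetic bundles with that fibre have boundedly many hidden symmetries, and each of their commensurability classes contains boundedly many monodromies up to powers. We also describe the commensurator when all roots of the monodromy have large translation length on the curve graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\H^3/\Gamma$ be an orientable hyperbolic $3$-manifold of finite volume. The orbifolds sharing a finite cover with $M$ form its {\em commensurability class}, and the isometries between finite covers of $M$ lift to the {\em commensurator}
$$\comm(\Gamma)=\{g\in\isom(\H^3)\mid \Gamma\cap g\Gamma g^{-1}\mbox{ has finite index in }\Gamma\}.$$
This group contains the normalizer $N(\Gamma)$, which accounts for the symmetries of $M$. Its other elements are {\em hidden symmetries}, and we measure them by the index
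$$\hs(M)=[\comm(\Gamma):N(\Gamma)].$$
When $M$ is non-arithmetic, a theorem of Margulis \cite{Marg} says that $\comm(\Gamma)$ is a lattice. Then $\hs(M)$ is finite, and the whole class of $M$ covers one orbifold.

Goodman, Heard and Hodgson \cite{GHH} gave an algorithm for computing this orbifold when $M$ has cusps. Their experiments suggest that commensurabilities are scarce: 12641 non-arithmetic manifolds fell into 11709 classes, and only 148 had hidden symmetries. They also proved that a non-arithmetic once-punctured torus bundle never has hidden symmetries. Results of the same kind are known for two-bridge knots and links \cite{RW}, \cite{MW}. The proofs for torus bundles and two-bridge links rest on an explicit canonical triangulation, and no such description is known for a general surface bundle.

This paper treats all fibres, closed or punctured, at once. A {\em fibre subgroup} of a lattice $\Lambda<\PSL(2,\C)$ is the group $\Delta=\pi_1S$ of the fibre in a fibration over the circle of some finite manifold cover of $\H^3/\Lambda$. Its {\em complexity} is $|\chi(S)|$. Every lattice has fibre subgroups, by the work of Agol and Wise \cite{Ag}, \cite{Wi}. Our main result, Theorem~\ref{main}, is that {\em for $n\ge2$, a lattice has at most $n^{Cn}$ fibre subgroups of complexity at most $n$, where $C$ is an absolute constant}. We count the subgroups themselves, and not just their conjugacy classes. For a bundle $M$ whose fibre has complexity at most $n$, this has the following consequences.
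\begin{enumerate}
\item Every covering from $M$ to a hyperbolic orbifold is a regular cyclic covering followed by a covering of degree at most $n^{Cn}$.
\item If $M$ is non-arithmetic then $\hs(M)\le n^{Cn}$.
\item A non-arithmetic commensurability class contains at most $n^{Cn}$ such bundles, once we identify bundles whose monodromies have conjugate powers. Every class contains at most $n^{Cn}$ complements of fibred knots of genus at most $n/2$.
\end{enumerate}
So for a fixed fibre, classifying non-arithmetic bundles up to commensurability differs only by a bounded ambiguity from classifying their monodromies up to conjugacy and powers.

Section 2 collects some observations on short loops and on surfaces sweeping out a bundle. Section 3 studies the convex hull of the group of a subsurface, and shows that the hull determines where the rest of the fibre can be attached. Section 4 uses this to count fibre subgroups. In Section 5 we deduce the statements above and give bundles with $\hs(M)>2^{n/4}$. Section 6 shows that if all roots of the monodromy have large translation length, then the commensurator preserves the fibration.

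Finiteness results of this kind are known when the geometry is bounded. Thurston \cite[Corollary 8.8.6]{Th} showed that a fixed closed hyperbolic $3$-manifold has finitely many conjugacy classes of surface subgroups of each genus. Masters \cite{Mast} and Kahn--Markovic \cite{KM} counted them, with constants depending on the manifold. Maher \cite{Mah} studied covers of bounded Heegaard genus of a fixed orbifold, and Biringer--Souto \cite{BiS} obtained uniform statements under a lower bound on the injectivity radius. Commensurabilities that preserve a fibration were studied by Calegari--Sun--Wang \cite{CSW}, and for random monodromies by Masai \cite{Masai}.

Our count of the thick pieces of a surface follows the method of \cite{Mast} and \cite{KM}. The idea of enlarging a subgroup by short loops based near its convex hull appears in Souto's work on carrier graphs \cite{So}. The new difficulty comes from short geodesics. A surface entering a Margulis tube may leave it anywhere on a torus of arbitrarily large area, so one thick piece does not determine the next up to boundedly many choices. We slide the surface until it is about to stop entering the tube, and show that it is then close to the boundary of a convex hull which is already known.

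Volume alone gives the bound $\hs(M)\le\mathrm{Vol}(M)/v$, where $v$ is the least volume of a hyperbolic $3$-orbifold. But the volumes of bundles with a fixed fibre are unbounded, even for primitive monodromies. We have not computed $C$, and we do not know where between $2^{n/4}$ and $n^{Cn}$ the largest value of $\hs(M)$ lies. Our proof uses the incompressibility of the fibre, and does not give a bound in terms of Heegaard genus.

\section{Short loops and sweepouts}

Until the end of Section 4 we fix an integer $n\ge2$ and a lattice $\Lambda<\PSL(2,\C)$, possibly with torsion. All fibre subgroups have complexity at most $n$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and the constants implied by $O(\cdot)$ are also absolute. We say that two points are {\em near} each other if their distance is $O(\log n)$, and that a set has {\em few} elements if its size is $n^{O(1)}$. The constants in each lemma depend only on those in earlier lemmas. In particular they do not grow during the induction in Section~4.

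Let $\Delta=\pi_1S$ be a fibre subgroup. Then $N=\H^3/\Delta$ is an infinite cyclic cover of a bundle, and the parabolic elements of $\Delta$ are exactly the peripheral ones. Two elements of $\Delta$ that do not commute have disjoint fixed sets on the sphere at infinity. By the covering theorem of Thurston and Canary \cite{Ca}, every finitely generated subgroup of infinite index in $\Delta$ is geometrically finite.

A point is {\em $\delta$-thick} for a group if every non-trivial element moves it at least $\delta$. A point $z\in\H^3$ is {\em $L$-rich} if $\Lambda$ has two elements of infinite order, with disjoint fixed sets, which each move $z$ at most $L$. It is {\em rich} if this holds with $L=O(\log n)$. A point near a rich point is rich.

\begin{lemma}\label{count}
If $z$ is $L$-rich, then for any $z'\in\H^3$ and $R\ge0$ at most $Ce^{C(L+R)}$ elements $\lambda\in\Lambda$ satisfy $d(\lambda z,z')\le R$. A rich point is $n^{-O(1)}$-thick for every torsion-free subgroup of $\Lambda$.
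\end{lemma}

\begin{proof}
Choose coordinates so that $\|g\|^2=2\cosh d(z,gz)$, where $\|\cdot\|$ is the Euclidean norm on $\mathrm{SL}(2,\C)$. Let $a,b$ be the two given elements. In a discrete group, elements of infinite order have equal or disjoint fixed sets. Also $a$ does not preserve the fixed set of $b$, since $a^2$ would then fix it pointwise. So $a$, $b$ and $aba^{-1}$ have pairwise disjoint fixed sets, and each moves $z$ at most $3L$.

Suppose that $\lambda\in\Lambda$ has a matrix with $\|\lambda-I\|\le\eta=ce^{-3L}$. If $c$ is small and $\gamma$ is any of these three elements, then
$$|\tr\nolimits^2\lambda-4|+|\tr[\lambda,\gamma]-2|\le C\eta\|\gamma\|^2<1.$$
By J{\o}rgensen's inequality \cite{Jo} the group $\langle\lambda,\gamma\rangle$ is elementary, so $\lambda$ preserves the fixed set of $\gamma$. Hence $\lambda^2$ fixes three points. As $\tr\lambda\ne0$, we get $\lambda=1$.

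The elements moving $z$ at most $2R$ therefore have matrices of norm at most $2e^R$ which are at least $\eta e^{-R}/2$ apart. Comparing volumes in $\C^4$ bounds their number by $Ce^{C(L+R)}$. Any two elements taking $z$ within $R$ of $z'$ differ by one of these.

Finally, if an element of infinite order moves $z$ a distance $s\le1$, then its first $\lfloor1/s\rfloor$ powers all move $z$ at most $1$. This gives the last statement.
\end{proof}

\begin{lemma}\label{sweep}
For each fibre subgroup $\Delta=\pi_1S$ there are a continuous path $X_t$, $t\in\R$, of finite area hyperbolic structures on $S$, and a homotopy of $1$-Lipschitz maps $X_t\to N$ inducing the identity on $\Delta$, such that
\begin{enumerate}
\item every point of $N$ lies in the image of some $X_t$;
\item the length in $X_t$ of each essential non-peripheral closed curve tends to infinity as $t\to\infty$.
\end{enumerate}
\end{lemma}

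\begin{proof}
Canary's interpolation theorem \cite[Section 5]{Ca} joins any two useful simplicial hyperbolic surfaces homotopic to the fibre by a continuous family of simplicial hyperbolic surfaces. Replacing each singular metric by the hyperbolic metric in its conformal class gives a continuous path of hyperbolic structures, and the maps are then $1$-Lipschitz by Ahlfors' lemma. (See \cite[Section 4]{Br}, and also \cite{APT}.)

Apply this to one such surface and its translate under a generator of the deck group of $N$ over the bundle $M$, and extend periodically. Then $X_{t+1}$ is $X_t$ re-marked by the pseudo-Anosov monodromy, which gives (2). The homotopy descends to a homotopy equivalence $M\to M$. This map is proper, because short peripheral loops have short images. So it has degree $\pm1$ and is onto, which gives (1).
\end{proof}

We fix such a family for each $\Delta$. At time $t$ we let $\Delta$ act on $\H^2$ with quotient $X_t$, and write $f_t:\H^2\to\H^3$ for the equivariant lift. The area of $X_t$ is at most $2\pi n$.

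Call a primitive closed geodesic of $X_t$ {\em short} if its length is at most $1$. By the collar lemma \cite[Chapter 4]{Bu}, short geodesics are simple and have disjoint collars of half-width greater than $1$. The components of their complement are the {\em pieces} of $X_t$. We call a point of $\H^2$ {\em thick} if it is $\frac12$-thick for $\Delta$. The thick points in the closure of a lifted piece form a connected set, obtained by removing disjoint horoballs and collars. Points over a geodesic of length exactly $1$ are thick.

\begin{lemma}\label{rich}
If $p\in\H^2$ is thick then $f_t(p)$ is rich.
\end{lemma}

\begin{proof}
Suppose that the elements of $\Delta$ moving $p$ at most $2R$ all commute. They lie in a non-trivial cyclic group $E$, and the ball of radius $R$ about the image of $p$ in $\H^2/E$ embeds in $X_t$. The closed horocycle or equidistant curve through this point has length at least $\frac12$. Flowing an arc of it outwards shows that the ball has area at least $\frac12\sinh(R-\frac12)$. So $R=O(\log n)$. Hence two non-commuting elements move $p$, and therefore $f_t(p)$, a distance $O(\log n)$.
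\end{proof}

\begin{lemma}\label{piece}
Fix $y\in\H^3$ and $k\ge1$. Consider all fibre subgroups $\Delta$, all times $t$, and all lifts $\tilde Z$ of pieces $Z$ with $|\chi(Z)|=k$, such that the closure of $\tilde Z$ contains a thick point $p$ with $f_t(p)$ near $y$. Only $n^{O(k)}$ subgroups of $\Lambda$ occur as the stabilizer of $\tilde Z$ in $\Delta$.
\end{lemma}

\begin{proof}
Let $G$ be the stabilizer. Among the thick points in the closure of $\tilde Z$, choose a maximal $G$-invariant $\frac1{10}$-separated set containing $p$. By area, it has $m\le Ck$ orbits. Join two of its points if they are at most $\frac3{10}$ apart. This gives a connected graph of bounded degree on which $G$ acts freely. Lifting a spanning tree of the quotient, we get orbit representatives $p_1=p,p_2,\ldots,p_m$, each after the first adjacent to an earlier one. Then $G$ is generated by at most $Cm$ elements, each taking some $p_i$ to a neighbour of some $p_j$.

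Fix once and for all a maximal $1$-separated subset of $\H^3$, and choose a point $y_i$ of it within $1$ of $f_t(p_i)$. Each $y_i$ is rich, by Lemma~\ref{rich}. There are few choices for $y_1$, since it is near $y$. There are few choices for each later $y_i$, since it is within $3$ of an earlier one. Each generator takes some $y_i$ within $3$ of some $y_j$, so there are few choices for it by Lemma~\ref{count}. Altogether we have made $O(k)$ choices.
\end{proof}

\section{Convex hulls of subsurface groups}

Take a non-empty set of short geodesics in $X_t$. Let $Y$ be a component of its complement, let $\tilde Y\subset\H^2$ be a lift of $Y$, and let $H<\Delta$ be the stabilizer of $\tilde Y$. We call $H$ a {\em subsurface group}. It is free of rank $|\chi(Y)|+1\le n+1$ and has infinite index in $\Delta$, so it acts geometrically finitely on $\H^3$. Let $K\subset\H^3$ be the convex hull of its limit set. If $K$ lies in a plane then $\partial K=K$.

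We first show that the thick part of $\partial K/H$ is small.

\begin{lemma}\label{net}
Let $0<\delta<1$. Suppose that $P\subset\partial K$ consists of points which are $\delta$-thick for $H$ and pairwise more than $4$ apart in $\H^3/H$. Then $|P|\le Cn\delta^{-3}$.
\end{lemma}

\begin{proof}
Call $w\in\partial K$ {\em wide} if the limit set has three points whose pairwise visual distances from $w$ are at least $\pi/8$, and {\em narrow} otherwise.

Suppose that $w$ is narrow. Then the limit set is covered by at most two caps of visual radius $\pi/8$. Since $w\in K$, it lies in no open visual hemisphere. So it meets two caps, whose centres are at least $3\pi/4$ apart. These caps are disjoint, and any geodesic from one to the other passes within $1$ of $w$.

The actions of $H$ on $\H^2$ and $\H^3$ are geometrically finite and have the same parabolic elements. By Tukia's theorem \cite{Tu} their limit sets are equivariantly homeomorphic. So the caps divide the limit set in the circle into two disjoint non-empty closed sets, and some complementary interval has an endpoint in each. These are the endpoints of a boundary line of $\tilde Y$. Hence $w$ is within $1$ of the axis in $\H^3$ of a boundary element of $Y$. Such axes project to at most $2n$ closed geodesics in $\H^3/H$, each of length at most $1$. So $P$ has at most $2n$ narrow points.

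Now suppose that $w$ is wide. Choose a support plane to $K$ at $w$, and let $D(w)$ be the cap of visual radius $\pi/4$ about its outward normal. This cap lies in the domain of discontinuity $\Omega$ of $H$. By the Schwarz lemma, the Poincar\'e metric of $\Omega$ is at least that of the complement of the three limit points, and so at least $c$ times the visual metric from $w$. Thus $D(w)$ has Poincar\'e area at least $c$.

We claim that if two such caps $D(w)$ and $D(w')$ meet, then $d(w,w')\le2$. Put a common point at infinity in the upper half-space, and suppose that $w'$ is at least as high as $w$. The support plane at $w$ is a hemisphere, of radius $\rho$ say, which encloses $K$. The height of $w$ is at least $\rho/\sqrt2$. So $w$ and $w'$ lie in the part of the half-ball at height at least $\rho/\sqrt2$, and this has hyperbolic diameter at most $2$.

The caps of the wide points of $P$ therefore have disjoint images in $\Omega/H$. At most $C\delta^{-3}$ elements of $H$ move a $\delta$-thick point at most $2$, so each image has area at least $c\delta^3$. Bers' area theorem \cite{Be} bounds the area of $\Omega/H$ by $4\pi(\mathrm{rank}\,H-1)\le4\pi n$, and the lemma follows.
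\end{proof}

Next we show that $K/H$ maps into the thick part of $N$ with bounded multiplicity, however large its volume.

\begin{lemma}\label{mult}
Let $0<\delta<1$, and let $z$ be $\delta$-thick for $\Delta$. Then $z\in gK$ for at most $Cn^2\delta^{-15}$ cosets $gH\in\Delta/H$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is less than the Margulis constant. Let $T$ be the $\delta$-thick part of $N$. It is connected, because its complement consists of tubes and cusps with disjoint closures and connected boundaries. It is non-compact, because it is invariant under an infinite group of deck transformations.

The number $m(z)$ of cosets in the statement is $\Delta$-invariant, so it defines a function on $T$. As $H$ is geometrically finite, every thick part of $K/H$ is compact. Hence $m$ is finite, vanishes outside a compact subset of $T$, and is locally constant away from the image of $\partial K$.

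If $a\in\H^3$ is $\delta$-thick for $\Delta$, then at most $C\delta^{-3}$ elements of $\Delta$ move $a$ at most $30$. Taking powers as in Lemma~\ref{count}, we see that every point within $10$ of $a$ is $\delta'$-thick, where $\delta'=c\delta^3<\delta$. Let $P$ be a maximal set as in Lemma~\ref{net}, with $\delta'$ in place of $\delta$. Then $|P|\le Cn\delta^{-9}$, and every $\delta'$-thick point of $\partial K$ is within $4$ of $HP$.

For $p\in P$, let $U_p$ be the set of points of $T$ at distance less than $5$ from the image of $p$. The function $m$ is locally constant at each point of $T$ outside these open sets. Two points of $U_p$ lift to points $a,b$ with $d(a,b)<10$. If $gK$ contains just one of them, then $g\partial K$ meets the segment from $a$ to $b$. So some element of $gH$ takes a point of $P$ within $14$ of $a$. There are at most $C\delta^{-3}|P|$ such elements. Therefore $m$ varies by at most $C\delta^{-3}|P|$ on each $U_p$.

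For each integer $j$ with $0\le j<m(z)$, the sets $\{m\le j\}$ and $\{m>j\}$ are non-empty and partition $T$. Some $U_p$ meets both, for otherwise both would be open. Each $U_p$ does so for at most $C\delta^{-3}|P|$ values of $j$. Hence $m(z)\le C\delta^{-3}|P|^2$.
\end{proof}

The next result is the main step. The point is that $P(H)$ does not depend on which fibre subgroup contains $H$.

\begin{proposition}\label{locate}
To each subsurface group $H$ we can assign a set $P(H)$ of few points of $\H^3$, depending only on $H$ and $n$, with the following property. Suppose that $H$ is the stabilizer of $\tilde Y$ as above, for any $\Delta$ and $t$. If $p$ lies on a boundary line of $\tilde Y$ covering a geodesic of length exactly $1$, then $f_t(p)$ is near $HP(H)$.
\end{proposition}

\begin{proof}
Let $A$ be the boundary line, let $\gamma\in H$ generate its stabilizer, and put $z=f_t(p)$. Since $p$ is thick, $z$ is rich.

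We first show that $z$ is near $K$. If no other boundary line of $\tilde Y$ comes within $2R$ of $A$, then the one-sided $R$-neighbourhood of $A$ projects to an embedded annulus of area $\sinh R$ in $Y$. So some other boundary line passes near $A$, and after applying a power of $\gamma$ it passes near $p$. Its stabilizer is generated by an element $\gamma'\in H$ of translation length at most $1$. Thus $\gamma$ and $\gamma'$ do not commute, and they move $z$ at most $L=O(\log n)$.

The nearest point retraction onto $K$ is $H$-equivariant, and at distance $s$ from $K$ it divides lengths by at least $\cosh s$ (see \cite{EM}). So if $r=d(z,K)>L$, both $\gamma$ and $\gamma'$ move the retraction of $z$ at most $L/\cosh(r-L)$. The Margulis lemma now gives $r=O(\log n)$.

We next show that some point near $z$ is outside $K$. Let $B$ be the ball of radius $R$ about the image of $p$ in $\H^2/H$. This surface has a funnel bounded by $A/\langle\gamma\rangle$, so $B$ has area at least $\sinh(R-1)$. Some point $q\in X_t$ therefore has at least $\sinh(R-1)/2\pi n$ preimages in $B$. Join $q$ to the image of $p$ by a path of length at most $R$, and lift this path from each of these preimages. We obtain at least $\sinh(R-1)/2\pi n$ distinct cosets $Hg$ with representatives satisfying $d(p,gp)\le2R$.

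If $gz\in K$ for all these $g$, then $z$ lies in all the translates $g^{-1}K$. But by Lemmas~\ref{count} and~\ref{mult}, this holds for only few cosets. So for a suitable $R=O(\log n)$ there is a $g$ with $gz\notin K$ and $d(z,gz)\le2R$.

It follows that some point $w\in\partial K$ is near $z$. Then $w$ is rich, so it is $n^{-C_0}$-thick for $H$, where $C_0$ is an absolute constant. Define $P(H)$ to be a maximal set as in Lemma~\ref{net}, with $\delta=n^{-C_0}$. This definition involves only $H$ and $n$. The set has few points, and $w$ is within $4$ of $HP(H)$.
\end{proof}

\section{Counting fibre subgroups}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $n\ge2$, every lattice in $\PSL(2,\C)$ has at most $n^{Cn}$ fibre subgroups of complexity at most $n$.
\end{theorem}

\begin{proof}
We may assume that there is at least one. Then Lemma~\ref{rich} provides a rich point $x$, which we fix. For each fibre subgroup $\Delta=\pi_1S$ we construct a chain
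$$H_0<H_1<\cdots<H_r=\Delta$$
in which every proper term is a subsurface group. We give each step a {\em weight}, and show that a step of weight $k$ has only $n^{O(k)}$ possible outcomes once the previous term is known.

By Lemma~\ref{sweep}, $x=f_t(p')$ for some $t$ and $p'$. The point $x$ is $n^{-O(1)}$-thick for $\Delta$ and $f_t$ is $1$-Lipschitz, so the same is true of $p'$. In a collar or cusp the injectivity radius decays exponentially with distance from the boundary. Hence $p'$ is near a thick point $p$. Choose a lifted piece $\tilde Z$ whose closure contains $p$, and let $H_0$ be its stabilizer. We give this step weight $k=|\chi(Z)|$. By Lemma~\ref{piece} there are $n^{O(k)}$ possibilities for $H_0$.

Suppose that we have reached $H=H_i\ne\Delta$, the stabilizer of $\tilde Y$ at time $t$. Let $\sigma$ be the set of short geodesics bounding $Y$. By Lemma~\ref{sweep} we can increase $t$, if necessary, until the longest curve $\alpha$ of $\sigma$ has length exactly $1$. All the curves of $\sigma$ are still short, and $H$ is still the stabilizer of a lift $\tilde Y$ of a component $Y$ of $X_t-\sigma$. Choose a boundary line $A$ of $\tilde Y$ over $\alpha$, and a point $p\in A$. There are two cases.

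\smallskip
(a) {\em Both sides of $\alpha$ lie in $Y$.} The region on the other side of $A$ is $g\tilde Y$ for some $g\in\Delta$. Put $H_{i+1}=\langle H,g\rangle$. This is the group of the subsurface $Y\cup\alpha$, whose boundary curves are short. We give this step weight $1$.

Both $p$ and $g^{-1}p$ lie on boundary lines of $\tilde Y$ over $\alpha$. By Proposition~\ref{locate}, the rich points $f_t(p)$ and $g^{-1}f_t(p)$ are both near $HP(H)$. So the double coset $HgH$ has an element taking a rich point of $P(H)$ near some point of $P(H)$. By Lemma~\ref{count} there are few such elements in $\Lambda$. Hence there are few possibilities for $H_{i+1}$.

\smallskip
(b) {\em The other side of $\alpha$ is not in $Y$.} Let $\tilde Z$ be the lifted piece on the other side of $A$, and let $G$ be its stabilizer. The piece $Z$ is disjoint from $Y$. Put $H_{i+1}=\langle H,G\rangle$. This is the group of the subsurface $Y\cup\alpha\cup Z$, whose boundary curves are again short. We give this step weight $k=|\chi(Z)|$.

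Translating $A$ by an element of $H$ does not change $H_{i+1}$. So by Proposition~\ref{locate} we may assume that $f_t(p)$ is near one of the few points of $P(H)$. By Lemma~\ref{piece} there are $n^{O(k)}$ possibilities for $G$, and so for $H_{i+1}$.

\smallskip
A step of type (a) raises the genus of the subsurface by one and preserves its Euler characteristic. A step of type (b) raises $|\chi|$ by its weight and does not lower the genus. So the process ends, necessarily at $\Delta$, and the total weight is at most $|\chi(S)|+\mathrm{genus}(S)\le2n$. There are at most $4^{2n}$ possible sequences of types and weights, and each is realized by at most $n^{O(n)}$ chains. This proves the theorem.
\end{proof}

\subsection{Example: the figure eight knot}
A subgroup of finite index in a fibre subgroup is normalized by a power of the monodromy, so it is again a fibre subgroup. The figure eight knot group has a fibre subgroup which is free of rank two. This has at least $n!$ subgroups of index $n$, as we see by letting the first generator act on $n$ points as a fixed $n$-cycle and the second act arbitrarily. Each has complexity $n$. So Theorem~\ref{main} is sharp apart from the value of $C$.

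\section{Coverings and commensurability of bundles}

From now on $M=\H^3/\Gamma$ is an orientable hyperbolic manifold of finite volume which fibres over the circle. We write $S$ for the fibre, $\phi$ for the monodromy and $\Delta=\pi_1S$, and we assume that $|\chi(S)|\le n$ with $n\ge2$. Lattices may now contain orientation reversing elements.

\begin{theorem}\label{cyclic}
Let $\Lambda<\isom(\H^3)$ be any lattice containing $\Gamma$. Then $\Lambda$ has a subgroup $\Lambda'$ of index at most $n^{Cn}$ which contains $\Gamma$ as a normal subgroup with cyclic quotient.
\end{theorem}

\begin{proof}
The conjugates of $\Delta$ in $\Lambda$ are fibre subgroups of the orientation preserving subgroup of $\Lambda$. By Theorem~\ref{main}, the normalizer $\Lambda_1$ of $\Delta$ in $\Lambda$ has index at most $n^{Cn}$.

The group $Q=\Lambda_1/\Delta$ contains $\Gamma/\Delta=\langle u\rangle\cong\Z$ with finite index. So it has a finite normal subgroup $F$ with $Q/F$ infinite cyclic or infinite dihedral. Let $Q^+$ be the subgroup of index at most $2$ with $Q^+/F\cong\Z$. It contains $u$.

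The centralizer of $\Delta$ is trivial, and conjugation preserves parabolic elements. So $Q$ embeds in the extended mapping class group of $S$. By Nielsen realization \cite{Ke} and the Hurwitz bound, $|F|\le84n$.

The conjugates of $u$ in $Q^+$ lie in $uF$, so its centralizer $Q_0$ in $Q^+$ has index at most $|F|$. Choose $s\in Q_0$ generating the image of $Q_0$ in $\Z$. Then $\langle s,u\rangle$ is abelian, has index at most $|F|$ in $Q_0$, and is cyclic modulo $\langle u\rangle$. Let $\Lambda'$ be its preimage. Then $[\Lambda_1:\Lambda']\le2|F|^2$, and the result follows after increasing $C$.
\end{proof}

Theorem~\ref{cyclic} does not require $M$ to be non-arithmetic. When it is, we can take $\Lambda=\comm(\Gamma)$, and $\Lambda'$ lies in $N(\Gamma)$.

\begin{corollary}\label{hidden}
If $M$ is non-arithmetic then $\hs(M)\le n^{Cn}$. Equivalently, the degree of $M$ over $\H^3/\comm(\Gamma)$ is at most $n^{Cn}$ times the order of its symmetry group.
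\end{corollary}

\begin{theorem}\label{classes}
In a non-arithmetic commensurability class, the bundles with fibres of complexity at most $n$ can be divided into at most $n^{Cn}$ families with the following property. Any two members of a family have homeomorphic fibres and a common finite cyclic cover, and their monodromies have non-zero powers which are conjugate in the extended mapping class group.
\end{theorem}

\begin{proof}
Conjugate all their groups into the commensurator of one of them, and sort them by fibre subgroup. Theorem~\ref{main} bounds the number of families. Suppose that $\Gamma_1$ and $\Gamma_2$ have the same fibre subgroup $\Delta$. The parabolic elements of $\Delta$ determine its peripheral structure, so the fibres are homeomorphic. The group $\Gamma_1\cap\Gamma_2$ contains $\Delta$ and has finite index in both groups. It gives a common cyclic cover, whose monodromy is a non-zero power of each of the two monodromies.
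\end{proof}

\begin{corollary}
A commensurability class contains at most $n^{Cn}$ complements of fibred hyperbolic knots in $S^3$ of genus at most $n/2$.
\end{corollary}

\begin{proof}
The figure eight knot is the only arithmetic knot \cite{Re}. In a non-arithmetic class, the knots in each family above are cyclically commensurable. Boileau, Boyer, Cebanu and Walsh \cite{BBCW} proved that a cyclic commensurability class contains at most three hyperbolic knot complements.
\end{proof}

\subsection{Example: bundles with many hidden symmetries}
The bound in Corollary~\ref{hidden} must grow at least exponentially. Let $\Sigma$ be a once-punctured surface of genus $h\ge2$, and put $q=2^h$. The elements of norm $1$ in $\F_{q^2}$ form a cyclic subgroup of order $q+1$ in $\mathrm{SL}(2,\F_q)\le\mathrm{Sp}(2h,\F_2)$, which acts freely on the non-zero vectors. Choose a pseudo-Anosov map $\psi$ of $\Sigma$ inducing a generator of this group on $H^1(\Sigma;\F_2)$.

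We can arrange that the mapping torus of $\psi$ is non-arithmetic. Composing $\psi$ with even powers of a Dehn twist does not change its action on $H^1(\Sigma;\F_2)$. The resulting mapping tori are Dehn fillings of one hyperbolic manifold \cite{LM}, so they include infinitely many hyperbolic manifolds of bounded volume. Only finitely many of these are arithmetic \cite{Bor}.

Write the group of the mapping torus as $\pi_1\Sigma\rtimes\langle u\rangle$. Let $\Delta$ have index two in $\pi_1\Sigma$, and put $\Gamma=\langle\Delta,u^{q+1}\rangle$. Then $M=\H^3/\Gamma$ is a cusped bundle whose fibre has complexity $n=4h-2$. The conjugates $u^j\Gamma u^{-j}$, for $0\le j\le q$, meet $\pi_1\Sigma$ in different subgroups. Hence $\hs(M)\ge q+1>2^{n/4}$.

\section{Bundles with large translation length}

Let $\tau(\phi)$ be the stable translation length of $\phi$ on the curve graph of $S$. (For the once-punctured torus and the four-punctured sphere we use the Farey graph.) Replacing $\phi$ by a power increases $\tau$ without changing the commensurator. So we use instead
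$$\tau_0(\phi)=\inf\{\tau(\psi)\mid \psi^a=\phi^b\mbox{ for some non-zero integers }a,b\}.$$
The following lemma is due to Bachman and Schleimer \cite{BS} for closed fibres. We repeat their argument to allow punctures.

\begin{lemma}\label{two}
Suppose that $M$ has a second fibration with fibre $S'$, and that $\pi_1S'$ is not commensurable with $\Delta$ as a subgroup of $\Gamma$. Then $\phi$ moves some vertex of the arc and curve graph of $S$ at most $|\chi(S')|$.
\end{lemma}

\begin{proof}
The group $\pi_1S'$ is not contained in $\Delta$, since it is finitely generated and not geometrically finite, and would then have finite index. Truncate the cusps. By the theorem of Roussarie and Thurston \cite[Theorem 4]{Th2}, we can isotope $S'$ so that each boundary component lies in a fibre of the first fibration or is transverse to the fibres, and the interior tangencies are saddles. There are $|\chi(S')|$ saddles, and we may put them at different levels.

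As there are no centres, the arcs and circles in which $S'$ meets a regular level are essential in $S'$, and hence in $S$. They include an arc or a non-peripheral circle. Otherwise $S'$ would retract into the complement of that level, and $\pi_1S'$ would lie in $\Delta$. Both surfaces are two-sided, so the intersections just before and just after a saddle can be made disjoint in $S$. Going once round the circle gives a path of length at most $|\chi(S')|$ from a vertex to its image under $\phi^{\pm1}$.
\end{proof}

\begin{theorem}\label{large}
For each $S$ there is a constant $\kappa$ with the following property. If $M$ is non-arithmetic and $\tau_0(\phi)>\kappa$, then $\lambda\Delta\lambda^{-1}$ is commensurable with $\Delta$ for every $\lambda\in\comm(\Gamma)$. If in addition $\phi$ does not descend under any non-trivial covering from $S$ to a $2$-orbifold, then $M$ has no hidden symmetries.
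\end{theorem}

\begin{proof}
Here ``bounded'' means bounded in terms of $S$. Put $\Lambda=\comm(\Gamma)$, and use the notation from the proof of Theorem~\ref{cyclic}. Choose $v\in\Lambda_1$ representing a generator of $Q^+/F$. Then $\Gamma_1=\langle\Delta,v^2\rangle$ is torsion-free and orientation preserving, and has bounded index in $\Lambda$. It is the group of a bundle with fibre $S$. Its monodromy $\psi$ has a non-zero power in common with $\phi$, because $Q$ is virtually cyclic.

Suppose that $\lambda\Delta\lambda^{-1}$ is not commensurable with $\Delta$. The group $\Gamma_1\cap\lambda\Gamma_1\lambda^{-1}$ has bounded index in $\Lambda$. So its manifold has two fibrations as in Lemma~\ref{two}, both with fibres of bounded complexity. The first monodromy $\psi'$ is a lift of a non-zero power of $\psi$ to a cover of $S$ of bounded degree.

The curve graph is equivariantly quasi-isometric to the arc and curve graph, so $\tau(\psi')$ is bounded. By the theorem of Rafi and Schleimer \cite{RS}, lifting curves to a finite cover is a quasi-isometric embedding of curve graphs, with constants depending only on the topological type of the cover. So $\tau(\psi)$ is bounded, and hence so is $\tau_0(\phi)$. This proves the first statement.

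For the second, let $\Delta_0$ be the intersection of the finitely many conjugates of $\Delta$ in $\Lambda$. It is normal in $\Lambda$ and has finite index in $\Delta$, so $\Lambda/\Delta_0$ is virtually infinite cyclic. Let $\Delta_1$ be the preimage of its maximal finite normal subgroup. Then $\Lambda/\Delta_1$ is infinite cyclic or infinite dihedral. The image of $\Delta$ in this group is finite and is normalized by an element of infinite order, so it is trivial. Thus $\Delta$ has finite index in $\Delta_1$.

By Nielsen realization, $\Delta_1$ is the group of a $2$-orbifold covered by $S$. Since $\Gamma$ normalizes $\Delta_1$, the monodromy descends to this orbifold. So $\Delta_1=\Delta$ by hypothesis. Every infinite cyclic subgroup of $\Lambda/\Delta$ is then normal, and therefore $\Gamma$ is normal in $\Lambda$.
\end{proof}

Every monodromy of a once-punctured torus descends under the elliptic involution. So Theorem~\ref{large} does not replace the exact result of \cite{GHH} for that fibre.

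\end{document}
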